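# The log cotangent complex and the different for valuations of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maex computed the log cotangent complex of a simple extension of real valued fields, and the content of its homology, from a MacLane–Vaquié chain. We determine the complex, with all its relations, for valuations of arbitrary rank. We refine his formulas for the different, the log different, the log discrepancy and the absolute log different to formulas for Fitting ideals in every rank. These are exact apart from one explicit exception, which we show cannot be removed. We also prove a version of Dedekind's different theorem for arbitrary valuation rings.

## 1. Introduction

Let $L/K$ be an extension of valued fields, with valuation $v$, valuation rings $O_K\subset O=O_L$ and value groups $\Gamma_K\subset\Gamma=\Gamma_L$. The rank is arbitrary. Let $\mathbb L^{\log}=\mathbb L^{\log}_{L/K}$ be Gabber's cotangent complex for the log structures $S_K=O_K\setminus0$ and $S_L=O\setminus 0$. Put $\Omega^{\log}=H_0(\mathbb L^{\log})$.

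### Previous results

Gabber and Ramero [GR, §§6.3, 6.5] proved that the ordinary complex $\mathbb L_{O/O_K}$ has torsion-free $H_1$ and no higher homology. In rank one they related the Fitting ideal of $\Omega_{O/O_K}$ to the different, in the sense of almost mathematics. Also in rank one, Temkin [Te, §2.6] defined the *content* of a module, an additive real-valued substitute for length.

For simple extensions of rank one, Maex [Ma] constructed the ordinary and log complexes along a MacLane–Vaquié chain. He expressed the associated contents through the *step* of the chain. In [Ma, §1.6] he asks about higher rank. He expects the structural results to extend, but notes that no good notion of content is available there.

In higher rank, the following cases were known.

- Differentials of Galois extensions of prime degree are computed in [Th, CK, CKR].
- Hübner [Hü, §3] proved that $\mathbb L^{\log}=0$ for tame extensions.
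- Novacoski and Spivakovsky [NS] gave a presentation and a filtration of $\Omega_{O/O_K}$ for simple algebraic extensions. They assume $\Gamma_L=\Gamma_K$, together with a countability condition and a monicity condition on the key polynomials.

### Notation

Let $L=K(x)$ and $n=[L:K]$, with $2\le n\le\infty$. If $n<\infty$, let $f$ be the minimal polynomial of $x$. Put $w(g)=v(g(x))$ for $g\in K[T]$. Let $\phi$ be monic and nonconstant of degree $<n$. For $g=\sum a_s\phi^s$ with $\deg a_s<\deg\phi$, put
$$w_\phi(g)=\min_s w(a_s\phi^s)\le w(g).$$

Let $m_0=1$ and let $\Phi_0$ be the set of monic linear polynomials. Given $\Phi_i$, call $g$ *$i$-stable* if $w_\psi(g)=w(g)$ for some $\psi\in\Phi_i$. Let $m_{i+1}$ be the least degree of a polynomial that is not $i$-stable. Let $\Phi_{i+1}$ be the set of monic polynomials of that degree that are not $i$-stable.

We stop at $i=r$ if all polynomials are $r$-stable, or if $m_{r+1}=n<\infty$. In the latter case we put $\Phi_{r+1}=\{f\}$. If we never stop, put $r=\infty$.

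The elements of the *blocks* $\Phi_i$, $i\le r$, are the *key polynomials*. We preorder them first by block and then by $w$-value. A MacLane–Vaquié chain [Va, Na] supplies a cofinal subset of each block. The passage from $\Phi_i$ to $\Phi_{i+1}$ is a limit augmentation when $\Phi_i$ has no largest element.

By Lemma 2 there are an integer $d_i\ge1$ and $b_i\in L^\times$ such that
$$w_\psi(\phi)=v(b_i)+d_i\,w(\psi)$$
for each $\phi\in\Phi_{i+1}$ and all sufficiently large $\psi\in\Phi_i$. Define $O$-submodules of $L$ by
$$J_i=\sum_{\phi\in\Phi_i}\phi(x)^{-1}O,\qquad I_0=0,\qquad I_{i+1}=b_i^{-1}J_i^{\,d_i},\qquad \mathfrak s_i=b_i^{-1}J_i^{\,d_i-1},$$
where $J^0=O$. Submodules of $L$ are totally ordered, so every element of a product of submodules is a product of elements.

### New results

**Theorem A.** There is a canonical $O$-module $M$ with generators $e_\phi$ indexed by the key polynomials, with the following properties.

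1. Let $M_i$ be generated by the $e_\phi$ in blocks $\le i$, and let $M_{-1}=0$. Then $e_\phi\mapsto\phi(x)^{-1}$, for $\phi\in\Phi_i$, gives an isomorphism $M_i/M_{i-1}\cong J_i/I_i$.
2. If $n=\infty$, then $\mathbb L^{\log}\simeq M[0]$. If $n<\infty$, then $\mathbb L^{\log}\simeq[I_{r+1}\xrightarrow{df}M]$, in homological degrees $1$ and $0$. In both cases $e_\phi$ maps to $\operatorname{dlog}\phi(x)$.
3. The relations (R1) and (R2) of §4 give a presentation of $\Omega^{\log}$.

No additive invariant can replace content in higher rank. Indeed, let $\mathfrak p$ be a prime, $0\ne a\in\mathfrak p$, and $b\in O\setminus\mathfrak p$. Both $O/aO$ and $O/abO$ have quotient $O/\mathfrak p$, and the two kernels are isomorphic. We use the following notion instead.

For finitely generated $N$, let $\operatorname{Fit}N$ be the zeroth Fitting ideal. For any module $X$, put $\operatorname{Fit}X=\bigcap_N\operatorname{Fit}N$, where $N$ runs over the finitely generated submodules.

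**Definition.** A nonzero submodule $\mathfrak a\subset L$ *measures* $X$ if:

- (M1) $\mathfrak a\subset\operatorname{Fit}N$ for every finitely generated $N\subset X$;
- (M2) for every $a\in\mathfrak a$, there is a finitely generated $N\subset X$ with $a\operatorname{Fit}N\subset\mathfrak a^2$.

Measures multiply in exact sequences (Lemma 5). If $\mathfrak a$ measures $X$, then
$$\operatorname{Fit}X=\mathfrak a,$$
unless $\mathfrak a=a\mathfrak p$ for a prime $\mathfrak p=\mathfrak p^2$. In that case $a\mathfrak p\subset\operatorname{Fit}X\subset aO_{\mathfrak p}$. In rank one, the content of $X$ is always $\inf v(\mathfrak a)$.

**Theorem B.**

1. If $L/K$ is finite and separable, then
$$\mathfrak D=f'(x)\,\mathfrak s_0\cdots\mathfrak s_r$$
measures $\Omega^{\log}$.
2. Let $x$ be transcendental and $\phi\in\Phi_k$. Put
$$M_\phi=M_{k-1}+Oe_\phi,\qquad \mathfrak S_\phi=\phi(x)\,\mathfrak s_0\cdots\mathfrak s_{k-1},\qquad \mathfrak K_\phi=\sum_{\psi\le\phi}O\,\frac{\psi'(x)}{\psi(x)}.$$
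The image of $M_\phi$ in $\Omega_{L/K}$ is $\mathfrak K_\phi\,dx$, and $\mathfrak K_\phi\mathfrak S_\phi$ measures the torsion submodule of $M_\phi$. If $\omega\in M_\phi$ has image $h\,dx\ne0$, then $h\mathfrak S_\phi$ measures $M_\phi/O\omega$.

In (2), $\Omega^{\log}$ is the increasing union of the $M_\phi$, and it equals $M_\phi$ if $\phi$ is a largest key polynomial. The Fitting ideals of $\Omega^{\log}/O\omega$ and $\Omega^{\log}_{\rm tors}$ are the intersections of those for the $M_\phi$.

The module $\mathfrak S_\phi$ is generated by elements of value
$$w(\phi_0)+\sum_{i<k}\bigl(w(\phi_{i+1})-w_{\phi_i}(\phi_{i+1})\bigr),$$
where $\phi_k=\phi$ and $\phi_{k-1},\dots,\phi_0$ are chosen successively large in their blocks. So in rank one, taking infima of values in Theorem B gives Maex's formulas for the log different, the log discrepancy, the Kähler valuation and the absolute log different.

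Example 9 shows that the exceptional interval is sharp. In rank two, the numerical data of the chain need not determine the Fitting ideal.

**Theorem C.** If $K$ is henselian and $L/K$ is finite and separable, then
$$\mathfrak D=\sum_{y\in L^\times}O\,\frac{\operatorname{Tr}_{L/K}(y)}{y}.$$
In particular, this trace ideal measures $\Omega^{\log}$.

For ordinary differentials, Proposition 8 describes $\Omega_{O/O_K}$ for every simple separable extension, without the hypotheses of [NS]. When $\Gamma/\Gamma_K$ is finite we also obtain a closed formula. Choose a chain $\Gamma_K=\Delta_0\subset\dots\subset\Delta_l=\Gamma$ with prime indices $q_j=[\Delta_j:\Delta_{j-1}]$. Let $\mathfrak i_j$ be the ideal generated by the elements of $O$ with value in $\Delta_j\setminus\Delta_{j-1}$. Put $\mathfrak T=\prod_j\mathfrak i_j^{\,q_j-1}$.

**Theorem D.** Let $L/K$ be separable with $\Gamma/\Gamma_K$ finite, and let $\omega\in\Omega_{O/O_K}$ be zero or non-torsion. If $\mathfrak a$ measures $\Omega^{\log}/O\omega$, then $\mathfrak a\mathfrak T$ measures $\Omega_{O/O_K}/O\omega$. In particular, $\mathfrak D\mathfrak T$ measures $\Omega_{O/O_K}$ for every finite separable extension.

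When $\Gamma/\Gamma_K$ is infinite, we do not give a closed formula for the non-logarithmic discrepancy.

The strategy of following the cotangent complex along key polynomials is Maex's. We apply it to Rees algebras rather than unit balls. An augmentation then becomes a single hypersurface, whatever the value group.

## 2. Key polynomials

The two lemmas of this section belong to MacLane–Vaquié theory. We include proofs in the form we need.

For $g\neq0$, let $\deg_\phi g$ be the largest $s$ attaining the minimum in $w_\phi(g)$. Put $\tilde w_\phi(g)=(w_\phi(g),-\deg_\phi g)$, an element of the lexicographically ordered group $\Gamma\times\mathbb Z$.

**Lemma 1.** Every key polynomial $\phi$ is irreducible, and $\tilde w_\phi$ and $w_\phi$ are valuations on $K[T]$. If $\psi\le\phi$, then $w_\psi\le w_\phi$. Moreover $m_{i+1}>m_i$.

*Proof.* We induct on the block. Let $\phi\in\Phi_i$ with $i\ge1$. By induction, products of $(i-1)$-stable polynomials are $(i-1)$-stable, so $\phi$ is irreducible. Also, $w_\psi=w$ on any given finite set of polynomials of degree $<m_i$, for all large $\psi\in\Phi_{i-1}$.

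Suppose $g=q\phi+c$, and $w_\psi(c)=w(c)$ with $\psi\in\Phi_{i-1}$. Then
$$w_\psi(g)=\min\{w_\psi(q\phi),w(c)\}.\tag{1}$$
Otherwise $w_\psi(g)>w_\psi(q\phi)=w(c)$. Since $w(\phi)>w_\psi(\phi)$, this gives $w(q\phi)>w(c)$. Then $w(g)=w(c)<w_\psi(g)$, which is impossible.

Apply (1) to the $\phi$-expansion $ab=q\phi+c$, where $a,b$ are nonzero of degree $<m_i$ and $\psi$ is large. We get
$$w(c)=w(ab)<w(q\phi).$$
This also holds for $i=0$, with $q=0$. Hence $\tilde w_\phi$ is additive on a product of two terms $a\phi^s$ and $b\phi^{s'}$. It satisfies the ultrametric inequality, and each nonzero polynomial has a unique term of least $\tilde w_\phi$-value. So $\tilde w_\phi$ is a valuation, and so is $w_\phi$.

Iterating (1) gives $w_\psi(g)=\min_s w_\psi(a_s\phi^s)\le w_\phi(g)$ for large $\psi\in\Phi_{i-1}$. Hence $w_\psi\le w_\phi$ for all $\psi$ in earlier blocks.

If $\chi\le\phi$ are both in $\Phi_i$, then $w(\chi-\phi)\ge w(\chi)$. Therefore
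$$w_\phi(\chi)=w(\chi),\qquad \tilde w_\chi(\phi)=(w(\chi),-1).\tag{2}$$
Applying $w_\phi$ to $\chi$-expansions gives $w_\chi\le w_\phi$.

Finally, polynomials of degree $<m_i$ are $i$-stable. A monic polynomial of degree $m_i$ either lies in $\Phi_i$ or is $(i-1)$-stable, and in both cases it is $i$-stable. ∎

Thus every polynomial of degree $<n$ is $i$-stable for some $i$. If $n<\infty$, then $f$ is never stable, so the construction ends with $m_{r+1}=n$.

**Lemma 2.** There are $d_i\ge1$ and $b_i\in L^\times$ such that, for each $\phi\in\Phi_{i+1}$ and all large $\psi\in\Phi_i$,
$$\deg_\psi\phi=d_i,\qquad w_\psi(\phi)=v(b_i)+d_iw(\psi).$$

*Proof.* Let $\chi\le\psi$ in $\Phi_i$, and write $\phi=\sum a_s\psi^s$. By (2), the values
$$\tilde w_\chi(a_s\psi^s)=(w(a_s)+s\,w(\chi),\,-s)$$
of the nonzero terms are distinct. So $w_\chi(\phi)=\min_s(w(a_s)+s\,w(\chi))$, and $\deg_\chi\phi$ is the largest minimizing index. It follows that $\deg_\chi\phi\ge\deg_\psi\phi$.

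These degrees therefore stabilize, say at $d$. For $\chi\le\psi$ in the stable range,
$$w_\chi(\phi)-d\,w(\chi)=w(a_d)=w_\psi(\phi)-d\,w(\psi).$$
If $d=0$, then $a_0$ is the only term of least value. This would give $w_\psi(\phi)=w(\phi)$, so $d\ge1$.

If $\phi_1,\phi_2\in\Phi_{i+1}$ and $\psi$ is large, then $w_\psi(\phi_1-\phi_2)=w(\phi_1-\phi_2)>\min_j w_\psi(\phi_j)$. So $\tilde w_\psi(\phi_1)=\tilde w_\psi(\phi_2)$, and the constants do not depend on $\phi$. ∎

Consequently, for every $\phi\in\Phi_{i+1}$,
$$I_{i+1}=\{a\in L: v(a)+w_\psi(\phi)\ge0\text{ for some }\psi\in\Phi_i\}.\tag{3}$$

## 3. Rees algebras

We use two standard facts about Gabber's complex. All our monoids are integral, and tensor products of complexes are derived.

- **(L1)** It has transitivity triangles, commutes with filtered colimits, and is unchanged by logification [Ol, §8; Hü, §2].
- **(L2)** For a map of prelog rings $(A,P)\to(B,P')$, the complex $\mathbb L_{(B,P')/(A,P)}$ is naturally the homotopy pushout of
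$$\mathbb L_{B/A}\longleftarrow B\otimes_{\mathbb Z[P']}\mathbb L_{\mathbb Z[P']/\mathbb Z[P]}\longrightarrow B\otimes_{\mathbb Z}\operatorname{Cone}(P^{\rm gp}\to P'^{\rm gp}).$$
The right arrow is derived from $dm\mapsto m\operatorname{dlog}m$. See [SSV, §4] and [CM, Theorem 4.3].

For a domain $A$ with a $\Gamma$-valued valuation $u$, define the $\Gamma$-graded ring
$$R(A,u)=\bigoplus_{\gamma\in\Gamma}\{a\in A:u(a)\ge\gamma\}\,t^{-\gamma}\subset A[\Gamma].$$
It contains $t^\delta$ for every $\delta\ge0$. Put $R_K=R(K,v)$ and $R_L=R(L,v)$.

For $a\in L^\times$, the element $\hat a=at^{-v(a)}$ is a unit of $R_L$. So $R_L$ has units in every degree, and taking the degree-zero part is an exact equivalence from graded $R_L$-modules to $O$-modules. The cotangent complexes below are graded, by using free resolutions with homogeneous generators.

**Proposition 3.** There is a natural graded quasi-isomorphism $R_L\otimes_O\mathbb L^{\log}\simeq\mathbb L_{R_L/R_K}$. It sends $\operatorname{dlog}a$ to $d\hat a/\hat a$.

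*Proof.* For $F\in\{K,L\}$, let $P_F$ be the monoid of nonzero homogeneous elements of $R_F$. Then $P_F=\widehat{F^\times}\times t^{\Gamma_{\ge0}}$. So $P_K$ and $P_L$ define the same log structure on $R_L$. By (L1) and (L2),
$$\mathbb L_{(R_L,P_L)/(R_K,P_K)}\simeq\mathbb L_{R_L/R_K}.$$

Each nonempty graded piece of $P_F$ is an increasing union of free $S_F$-sets of rank one. Hence $\mathbb Z[P_F]$ is flat over $\mathbb Z[S_F]$, and $R_F=O_F\otimes_{\mathbb Z[S_F]}\mathbb Z[P_F]$. By flat base change, the left arrow of (L2) for $(O_F,S_F)\to(R_F,P_F)$ is a quasi-isomorphism. Since $P_F^{\rm gp}/S_F^{\rm gp}=\Gamma$, we obtain, naturally in $F$,
$$\mathbb L_{(R_F,P_F)/(O_F,S_F)}\simeq R_F\otimes_{\mathbb Z}\Gamma.$$

Put $X=\mathbb L_{(R_L,P_L)/(O_K,S_K)}$. Transitivity through $O$ and through $R_K$ gives triangles
$$R_L\otimes\mathbb L^{\log}\to X\to R_L\otimes\Gamma,\qquad R_L\otimes\Gamma\to X\to\mathbb L_{R_L/R_K}.$$
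The composite $R_L\otimes\Gamma\to X\to R_L\otimes\Gamma$ is the identity. So the composite $R_L\otimes\mathbb L^{\log}\to X\to\mathbb L_{R_L/R_K}$ is a quasi-isomorphism. The last assertion holds because $t^\delta\in P_K$ for $\delta\ge0$. ∎

## 4. Proof of Theorem A

Put $R_\phi=R(K[T],w_\phi)$, $R_i=\bigcup_{\phi\in\Phi_i}R_\phi$ and $R_{-1}=R_K$. These rings increase, and they map to $R_L$ by evaluation at $x$. For such a ring $R$, let $C(R)$ be the degree-zero part of $R_L\otimes_R\mathbb L_{R/R_K}$.

If $a\in L^\times$ and $v(a)+w_\phi(g)\ge0$, define
$$[a\,dg]=at^{-v(a)}\otimes d\bigl(gt^{v(a)}\bigr)\in H_0C(R_\phi).$$
Put $[0\,dg]=0$. Since $dt^\delta=0$ for $\delta\ge0$, this symbol is $O$-linear in $a$. It is additive in $g$, vanishes on constants and obeys the Leibniz rule, whenever the terms are defined. Put
$$e_\phi=[\phi(x)^{-1}d\phi].$$

### The filtration

Let $\phi\in\Phi_i$ and $\hat\phi=\phi t^{-w(\phi)}$. The $\phi$-expansion shows that $R_\phi=R_{i-1}[\hat\phi]$. For $i=0$ this is a polynomial ring over $R_K$, so $C(R_\phi)$ is free on $e_\phi$.

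Let $i\ge1$ and $\psi\in\Phi_{i-1}$. Put $\delta=w(\phi)-w_\psi(\phi)$ and $G=\phi t^{-w_\psi(\phi)}$, so that $\hat\phi=G/t^\delta$. Because $w_\psi$ is a valuation, $G$ is a nonzerodivisor on $R_\psi/t^\delta R_\psi$. It follows that
$$R_\psi[\hat\phi]\cong R_\psi[Y]/(t^\delta Y-G).\tag{4}$$
Indeed, a polynomial vanishing at $G/t^\delta$ has leading coefficient divisible by $t^\delta$, so its degree can be lowered modulo $t^\delta Y-G$.

The cotangent complex of (4) over $R_\psi$ is multiplication by $t^\delta$ on a free module of rank one. After base change to $R_L$, its degree-zero part is the module $O/\{a:v(a)\ge\delta\}$, generated by $dY/Y$. Pass to the colimit over $\psi$ and use (3). This gives a triangle
$$C(R_{i-1})\to C(R_\phi)\to\bigl(O/\phi(x)I_i\bigr)\,e_\phi.\tag{5}$$

For $\chi\le\phi$ in $\Phi_i$ we have
$$e_\chi=\frac{\phi(x)}{\chi(x)}\,e_\phi+[\chi(x)^{-1}d(\chi-\phi)],\tag{6}$$
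and the last term comes from $C(R_{i-1})$. Identify the third term of (5) with $\phi(x)^{-1}O/I_i$. By (6), the transition maps between these modules are the natural inclusions.

By induction on $i$, all $C(R_\phi)$ and $C(R_i)$ are concentrated in homological degree zero. Calling them $M_\phi$ and $M_i$, the maps between them are injective, and $M_i/M_{i-1}\cong J_i/I_i$. Put $M=\bigcup M_i$. This proves (1).

### The complex

If $n=\infty$, then $R_L$ is the localization of $\bigcup R_i=R(K[T],w)$ at the elements $gt^{-w(g)}$, $g\ne0$. Proposition 3 gives $\mathbb L^{\log}\simeq M[0]$.

If $n<\infty$, then $R_r\to R_L$ is surjective, because polynomials of degree $<n$ are $r$-stable. For $\psi\in\Phi_r$, the kernel of $R_\psi\to R_L$ is generated by the nonzerodivisor $F_\psi=ft^{-w_\psi(f)}$. Hence
$$\mathbb L_{R_L/R_r}\simeq\varinjlim_\psi\,(R_L\cdot F_\psi)[1].$$
Its degree-zero part is $I_{r+1}[1]$, via $a\mapsto at^{w_\psi(f)}\cdot F_\psi$. By transitivity, $\mathbb L^{\log}$ is the cone of the conormal map $I_{r+1}\to M$, $a\mapsto[a\,df]$. This proves (2).

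### The relations

Choose any cofinal subsets $\Psi_i\subset\Phi_i$. A *monomial* is an expression $\mu=c\prod\chi^{\alpha_\chi}$, with $c\in K^\times$ and the $\chi$ among the chosen key polynomials.

Let $\psi\in\Psi_i$. Every $g$ is a sum of monomials in $\psi$ and elements of earlier blocks, all of value at least $w_\psi(g)$. To obtain such a sum, expand $g$ in $\psi$, expand the coefficients in a large element of $\Psi_{i-1}$, and continue. Given such a sum $g=\sum\mu$, and $a\in L$ with all $a\mu(x)\in O$, put
$$\partial(a,g)=\sum_\mu a\,\mu(x)\sum_\chi\alpha_\chi(\mu)\,E_\chi\tag{7}$$
in the free module on symbols $E_\chi$. Consider the following relations, with one choice of expansion for each.

- **(R1)** For $\chi\le\phi$ in $\Psi_i$, $i\le r$:
$$E_\chi=\frac{\phi(x)}{\chi(x)}E_\phi+\partial(\chi(x)^{-1},\chi-\phi).$$
Here $\chi-\phi$ is expanded in earlier blocks, into monomials of value $\ge w(\chi-\phi)$.
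- **(R2)** For $\psi\in\Psi_i$, $\phi\in\Psi_{i+1}$ and $v(a)=-w_\psi(\phi)$:
$$a\,\phi(x)E_\phi=\partial(a,\phi).$$
Here the expansion starts with $\psi$. The left side is $0$ if $\phi=f$.

Let $\tilde M$ be the module defined by these relations, omitting those with $\phi=f$. By the Leibniz rule, $E_\phi\mapsto e_\phi$ defines a map $\tilde M\to M$. Filter $\tilde M$ by blocks.

By (R1), $\tilde M_i/\tilde M_{i-1}$ is the increasing union of the cyclic modules $OE_\phi$. By (R2), $E_\phi$ is killed there by $\phi(x)I_i$. So $\tilde M_i/\tilde M_{i-1}\to J_i/I_i$ is bijective, and $\tilde M\cong M$. The relations with $\phi=f$ generate the image of $I_{r+1}$. This proves (3). ∎

Suppose $n<\infty$ and every block has a largest element $\phi_i$. Take $\Psi_i=\{\phi_i\}$. The first $r$ relations (R2) are independent, and $I_{r+1}$ is free. So $\mathbb L^{\log}$ is represented by the $(r+1)\times(r+1)$ matrix of (R2). In this case Theorem A gives all the elementary divisors of $\Omega^{\log}$.

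**Corollary 4.** For any extension $L/K$ of valued fields, $H_i(\mathbb L^{\log})=0$ for $i\ge2$, and $H_1(\mathbb L^{\log})$ is torsion-free. The latter vanishes if and only if $L/K$ is separable.

*Proof.* The first two properties hold for simple extensions by Theorem A. They pass to towers by transitivity and flatness, and then to filtered unions. Finally, $H_1(\mathbb L^{\log})\otimes L=H_1(\mathbb L_{L/K})$, which vanishes exactly for separable extensions. ∎

In rank one this corollary is proved in [Ma]. That paper reports that it also appears in an unreleased draft of Hübner and Temkin, so we claim no priority for it.

## 5. Measures and the proof of Theorem B

A square matrix over $O$ can be made triangular by invertible row operations. Applying this to matrices of relations among generators $n_1,\dots,n_k$ of a module $N$ gives
$$\operatorname{Fit}N=\prod_{i=1}^k\Bigl\{a\in O: an_i\in\sum_{j<i}On_j\Bigr\}.\tag{8}$$
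In particular, if $N'\subset N$ are both finitely generated, then
$$\operatorname{Fit}N=\operatorname{Fit}N'\cdot\operatorname{Fit}(N/N').$$
So it suffices to check (M1) on a cofinal family of finitely generated submodules.

**Lemma 5.**

1. Let $\mathfrak a$ measure $X$. Then either $\operatorname{Fit}X=\mathfrak a$, or $\mathfrak a=a\mathfrak p$ for a prime $\mathfrak p=\mathfrak p^2$ and $a\mathfrak p\subset\operatorname{Fit}X\subset aO_{\mathfrak p}$. In rank one, $\operatorname{cont}X=\inf v(\mathfrak a)$.
2. If $0\to X'\to X\to X''\to0$ is exact, and $\mathfrak a'$ and $\mathfrak a''$ measure $X'$ and $X''$, then $\mathfrak a'\mathfrak a''$ measures $X$.
3. Measures are preserved by extension of valuation rings.

*Proof.* (1) We have $\mathfrak a\subset\operatorname{Fit}X$ and $\mathfrak a\operatorname{Fit}X\subset\mathfrak a^2$. Suppose $a\in\operatorname{Fit}X\setminus\mathfrak a$. Then $\mathfrak p=a^{-1}\mathfrak a$ is a proper ideal with $\mathfrak p=\mathfrak p^2$, and hence is prime. Moreover $a^{-1}\operatorname{Fit}X\subset(\mathfrak p:\mathfrak p)=O_{\mathfrak p}$.

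In rank one, (8) and additivity of content give $\operatorname{cont}N=\inf v(\operatorname{Fit}N)$. Also $\operatorname{cont}X=\sup_N\operatorname{cont}N$ [Te, §2.6]. Now (M1) and (M2) give the two inequalities.

(2) Let $N\subset X$ be finitely generated and $a''\in\mathfrak a''$. Among the images in $X''$ of generators of $N$, choose a square matrix of relations whose determinant divides $a''$. In $N$, these relations evaluate to generators of a submodule $N'\subset X'$. A block triangular matrix shows that $a''\operatorname{Fit}N'\subset\operatorname{Fit}N$. This gives (M1).

Given finitely generated $N'\subset X'$ and $N''\subset X''$, let $N$ be generated by $N'$ and lifts of generators of $N''$. Then $\operatorname{Fit}N\subset\operatorname{Fit}N'\operatorname{Fit}N''$, which gives (M2).

(3) Fitting ideals commute with base change. An extension $O\to O'$ is flat, and the modules $N\otimes O'$ are cofinal among the finitely generated submodules of $X\otimes O'$. ∎

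We return to $L=K(x)$. Differentiation in $T$ defines a map $\rho:M\to L$ with $\rho[a\,dg]=a\,g'(x)$. It is injective on $M_0$, and $M/M_0$ is torsion. So $\ker\rho$ is the torsion submodule of $M$.

Given polynomials $\phi_i\in\Phi_i$, put
$$N_i=\sum_{j\le i}Oe_{\phi_j},\qquad B_i=\{a\in I_{i+1}:[a\,d\phi_{i+1}]\in N_i\},\qquad \mathfrak t_i=\phi_i(x)B_i.$$

**Lemma 6.** Put $\mathfrak w=\phi_k(x)\,\mathfrak t_0\cdots\mathfrak t_{k-1}$. For every torsion-free submodule $U\subset N_k$,
$$\operatorname{Fit}(N_k/U)=\rho(U)\,\mathfrak w,\qquad \operatorname{Fit}\bigl((N_k)_{\rm tors}\bigr)=\rho(N_k)\,\mathfrak w.$$

*Proof.* By (5), the annihilator of $e_{\phi_{i+1}}$ modulo $N_i$ is $\phi_{i+1}(x)B_i$. So (8) gives the first formula for $U=Oe_{\phi_0}$.

The module $\rho(N_k)$ is free of rank one, so $(N_k)_{\rm tors}$ is finitely generated. For every torsion-free $U$, the exact sequence
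$$0\to(N_k)_{\rm tors}\to N_k/U\to\rho(N_k)/\rho(U)\to0$$
gives $\operatorname{Fit}(N_k/U)=\operatorname{Fit}((N_k)_{\rm tors})\,\rho(U)\rho(N_k)^{-1}$. Both formulas follow by comparison with $U=Oe_{\phi_0}$. ∎

The next lemma replaces the passage to the limit in real numbers.

**Lemma 7.** Put $\mathfrak s=\mathfrak s_0\cdots\mathfrak s_k$. Let $\phi_{k+1}\in\Phi_{k+1}$, a finite set $\Sigma\subset M_k$, and $y\in\mathfrak s$ be given. Then $\phi_0,\dots,\phi_k$ can be chosen so that
$$\Sigma\subset N_k,\qquad y\in\mathfrak t_0\cdots\mathfrak t_k,\qquad y\,\mathfrak t_0\cdots\mathfrak t_k\subset\mathfrak s^2.$$

*Proof.* We induct on $k$, the case $k=-1$ being trivial. Write $y=y'z$ with $y'\in\mathfrak s_0\cdots\mathfrak s_{k-1}$ and $z\in\mathfrak s_k$. Abbreviate $\phi=\phi_{k+1}$, $b=b_k$, $d=d_k$ and $J=J_k$.

Choose $\phi_k=\psi$ so large that $\Sigma\subset M_\psi$, that Lemma 2 holds for $\phi$ from $\psi$ onward, and that $z\in b^{-1}\psi(x)^{1-d}O$. Put $a=b^{-1}\psi(x)^{-d}$. Its value is $-w_\psi(\phi)$, so $[a\,d\phi]\in M_\psi$.

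Write each element of $\Sigma\cup\{[a\,d\phi]\}$ as a multiple of $e_\psi$ plus an element of $M_{k-1}$. Apply the induction hypothesis to $\psi$, to these finitely many elements of $M_{k-1}$, and to $y'$. Then $\Sigma\subset N_k$ and $a\in B_k$, so $z\in\mathfrak t_k$. It remains to prove that $z\mathfrak t_k\subset\mathfrak s_k^2$.

If $d\ge2$, then $B_k\subset b^{-1}J^d$ gives
$$z\mathfrak t_k\subset b^{-2}\psi(x)^{2-d}J^d\subset b^{-2}J^{2d-2}=\mathfrak s_k^2.$$

Suppose $d=1$, and let $c\in B_k$. Choose $\chi\ge\psi$ in $\Phi_k$ with $v(c)+w_\chi(\phi)\ge0$, and expand $\phi=\sum a_s\chi^s$. The terms $[c\,\chi(x)^s\,da_s]$ lie in $M_{k-1}$. So the image of $[c\,d\phi]$ in $J_k/I_k$ is represented by
$$c\sum_{s\ge1}s\,a_s(x)\chi(x)^{s-1}.$$
Since $\deg_\chi\phi=1$, the term $s=1$ has strictly least value. This element therefore has value $v(c)+v(b)$. It lies in $\psi(x)^{-1}O$, because $[c\,d\phi]\in N_k$ and $I_k\subset\psi(x)^{-1}O$. Hence $\mathfrak t_k\subset b^{-1}O=\mathfrak s_k$, as required. ∎

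*Proof of Theorem B.* (1) Apply Lemma 7 with $k=r$ and $\phi_{r+1}=f$. The image of $N_r$ in $\Omega^{\log}$ is $N_r/U$, where $U=\{[a\,df]:a\in B_r\}$. Since $f'(x)\ne0$, the module $U$ is torsion-free, and $\rho(U)=f'(x)B_r$. Lemma 6 gives
$$\operatorname{Fit}(N_r/U)=f'(x)\,\mathfrak t_0\cdots\mathfrak t_r.$$
As $\Sigma$ and $y$ are arbitrary, Lemma 7 yields both (M1) and (M2).

(2) The equality $\rho(M_\phi)=\mathfrak K_\phi$ follows from the description of the generators. Take $\phi_k=\phi$ and apply Lemma 7 at level $k-1$. Given $y\in\mathfrak S_\phi$ and a finite subset of $M_\phi$, we obtain an $N_k$ containing that subset, with
$$y\in\mathfrak w,\qquad y\mathfrak w\subset\mathfrak S_\phi^2.$$
Include $\omega$ in the subset. Then $\operatorname{Fit}(N_k/O\omega)=h\mathfrak w$, so $h\mathfrak S_\phi$ measures $M_\phi/O\omega$.

For the torsion, let $z\in\mathfrak K_\phi$ and include a preimage of $z$ in the subset. Then
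$$zy\in\rho(N_k)\mathfrak w,\qquad zy\,\rho(N_k)\mathfrak w\subset(\mathfrak K_\phi\mathfrak S_\phi)^2.$$
The second formula of Lemma 6 finishes the proof. ∎

## 6. Proof of Theorem C

We first recall why, over a henselian field, $d_i=m_{i+1}/m_i$ and $v(b_i)=0$.

Let $\psi\in\Phi_i$, and extend $\tilde w_\psi$ to a valuation $u$ of $\bar K(T)$ with values in $(\Gamma\otimes\mathbb Q)\times\mathbb Q$. On $\bar K^\times$ its second coordinate vanishes. Its restriction to $\bar K$ is invariant under $\operatorname{Aut}(\bar K/K)$, since $K$ is henselian.

Let $D$ be the set of $\alpha\in\bar K$ for which $u(T-\alpha)$ has nonzero second coordinate. It contains a root $\alpha$ of $\psi$. Put $\lambda=u(T-\alpha)$. For $\beta\in\bar K$, there are two possibilities. If $u(\alpha-\beta)>\lambda$, then $u(T-\beta)=\lambda$. If $u(\alpha-\beta)<\lambda$, then $\beta\notin D$.

So $D$ is a ball, and $\deg_\psi g$ is a fixed multiple of the number of roots of $g$ in $D$, counted with multiplicity. The conjugates of $D$ are equal or disjoint. If an irreducible $g$ has a root in $D$, its roots are equally distributed among these conjugates. Thus $\deg_\psi g/\deg g$ is the same for all irreducible $g$ with $\deg_\psi g>0$.

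Comparing $\psi$ with $\phi\in\Phi_{i+1}$ gives $d_i=m_{i+1}/m_i$. The coefficient of $\psi^{d_i}$ in $\phi$ is then $1$, so $v(b_i)=0$.

Now let $G_i=\sum g(x)^{-1}O$, summed over the monic $g$ of degree $m_i-1$. Thus $G_0=O$. Let $g$ be monic of degree $m_{i+1}-1$, and choose $\psi\in\Phi_i$ with $w_\psi(g)=w(g)$. The top term of its $\psi$-expansion is $a\psi^{d_i-1}$, with $a$ monic of degree $m_i-1$. Hence $w(g)\le w(a\psi^{d_i-1})$. Conversely, every such product $a\psi^{d_i-1}$ is monic of degree $m_{i+1}-1$. Therefore
$$G_{i+1}=G_iJ_i^{\,d_i-1}=G_i\mathfrak s_i,\qquad\text{and so}\qquad \mathfrak D=f'(x)G_{r+1}.$$

By Euler's formula, if $\deg g<n$ then $\operatorname{Tr}(g(x)/f'(x))$ is the coefficient of $T^{n-1}$ in $g$. So $\mathfrak D$ is generated by the inverses of the elements of trace $1$. These inverses are exactly the nonzero elements $\operatorname{Tr}(y)/y$. ∎

## 7. Ordinary differentials

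For $F\in\{K,L\}$ put
$$Q_F=(O_F\otimes_{\mathbb Z}\Gamma_F)\big/\langle a\otimes v(a):a\in S_F\rangle.$$
Let $W$ be the module of log differentials of $(O,S_L)$ over $O_K$, where $O_K$ has the trivial log structure.

**Proposition 8.** If $L/K$ is separable, there are exact sequences
$$0\to O\otimes_{O_K} Q_K\to W\to\Omega^{\log}\to0,\qquad 0\to\Omega_{O/O_K}\to W\to Q_L\to0.$$
Suppose also that $L=K(x)$. In (7), replace $\sum\alpha_\chi E_\chi$ by $1\otimes v(c)+\sum\alpha_\chi E_\chi$, where $c$ is the coefficient of $\mu$. Then $W$ is the quotient of $(O\otimes Q_K)\oplus\bigoplus OE_\chi$ by the resulting relations (R1) and (R2). The map $W\to Q_L$ is the natural one on $O\otimes Q_K$, and sends $E_\chi$ to $1\otimes w(\chi)$.

*Proof.* The nonnegative cone of an ordered abelian group is a filtered union of finitely generated free submonoids [GR, §6.1]. For a prelog structure $\mathbb N^k\to O_F$ given by nonzero elements $a_j$, (L2) gives the complex $\bigoplus_j O_F/a_jO_F$ in degree zero. By (L1), $\mathbb L_{(O_F,S_F)/O_F}$ is concentrated in degree zero. It equals $Q_F$ by the universal property of log differentials. The two sequences now follow from transitivity and Corollary 4.

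Set $E_\chi=\operatorname{dlog}\chi(x)$ in $W$. The modified relations hold there: differentiate the identity $ag(x)=\sum a\mu(x)$, and note that the terms in $\operatorname{dlog}a$ cancel. So the presented module maps to $W$. Modulo the images of $O\otimes Q_K$, this map is an isomorphism by Theorem A(3). Since $O\otimes Q_K$ injects into $W$, the map itself is an isomorphism. ∎

*Proof of Theorem D.* For a group $\Delta$ with $\Gamma_K\subset\Delta\subset\Gamma$, put
$$S_\Delta=\{a\in S_L:v(a)\in\Delta\},\qquad \mathbb L^\Delta=\mathbb L_{(O,S_\Delta)/(O_K,S_K)}.$$
Then $\mathbb L^{\Gamma_K}\simeq\mathbb L_{O/O_K}$ and $\mathbb L^\Gamma=\mathbb L^{\log}$. We descend one step $\Delta\subset\Delta'$ of the chain, with prime index $q$ and ideal $\mathfrak i$. The approximation by monogenic extensions in Step 1 is modelled on [GR, CK, Hü].

*Step 1: the monoids.* Choose a nonzero coset $C\in\Delta'/\Delta$ whose positive elements are coinitial among the positive elements of $\Delta'\setminus\Delta$. Let $z$ range over the elements of $O$ with value in $C$, directed by decreasing value. Then $\mathfrak i=\bigcup zO$.

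If $\delta>0$ lies in the coset $jC$ with $1\le j<q$, then $\delta\ge jv(z)$ for some $z$. This follows by induction on $j$, after subtracting a positive element of $C$ that is at most $\delta$. Hence $S_{\Delta'}=\bigcup_zS_\Delta z^{\mathbb N}$.

Let $P_z=S_\Delta\times Z^{\mathbb N}$, mapping to $O$ by $Z\mapsto z$. These monoids form a filtered system under $Z\mapsto(z/z')Z'$. By (L2),
$$\mathbb L_{(O,P_z)/(O,S_\Delta)}\simeq O/zO,$$
generated by $\operatorname{dlog}Z$.

Let $Y$ denote $z^q$ as an element of $S_\Delta$. The surjection $\mathbb Z[P_z]\to\mathbb Z[S_\Delta z^{\mathbb N}]$ has kernel generated by the nonzerodivisor $Z^q-Y$. On group completions, the kernel is freely generated by $Z^q/Y$. The right arrow of (L2) sends the first generator to $\pm z^q$ times the second. Therefore
$$\mathbb L_{(O,S_\Delta z^{\mathbb N})/(O,P_z)}\simeq(O/z^qO)[1].$$

The transition maps preserve the generators of these two cyclic modules. With $V=\varinjlim\mathbb L_{(O,P_z)/(O_K,S_K)}$, we obtain triangles
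$$O/\mathfrak i^q\to V\to\mathbb L^{\Delta'},\qquad \mathbb L^\Delta\to V\to O/\mathfrak i.$$
By Corollary 4 and descending induction, all these complexes are modules in degree zero. Since $\omega$ is zero or non-torsion, dividing by $O\omega$ leaves exact sequences
$$0\to O/\mathfrak i^q\to\bar V\to X'\to0,\qquad 0\to X\to\bar V\to O/\mathfrak i\to0,$$
where $X=H_0(\mathbb L^\Delta)/O\omega$ and $X'=H_0(\mathbb L^{\Delta'})/O\omega$.

It suffices to show that if $\mathfrak a$ measures $X'$, then $\mathfrak a\mathfrak i^{q-1}$ measures $X$. Let $g\in\bar V$ generate $O/\mathfrak i^q$, and let $e\in\bar V$ lift $1\in O/\mathfrak i$. Fix a nonzero $a\in\mathfrak a$ and an element $z$ as above. We check (M1) and (M2) for $az^{q-1}$.

*Step 2: (M1).* Let $N\subset X$ be finitely generated. Choose generators $g,n_1,\dots,n_k$ of $N+Og+Oe$. By (M1) for $X'$, there are $k$ relations in $O^{k+1}$ whose determinant in the last $k$ coordinates divides $a$. Lift the surjection $O^{k+1}\to O/\mathfrak i$ to a surjection $\ell:O^{k+1}\to O$.

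Decreasing $v(z)$ only strengthens the claim. So we may assume that $F=\ell^{-1}(zO)$ contains these $k$ relations, as well as lifts of generators of $N$. It also contains the relation $(z^q,0,\dots,0)$.

The module $F$ is free and $O^{k+1}/F\cong O/zO$. So in a basis of $F$, the determinant of our $k+1$ relations divides $az^{q-1}$. The image of $F$ in $\bar V$ contains $N$. Hence $az^{q-1}\in\operatorname{Fit}N$.

*Step 3: (M2).* By (M2) for $X'$, there is a finitely generated $V'\subset\bar V$, containing $g$ and $e$, with $a\operatorname{Fit}V'\subset\mathfrak a^2\mathfrak i^q$. Write $V'=N+Oe$, where $N\subset X$ is finitely generated and contains $ze$. Then $z\operatorname{Fit}N\subset\operatorname{Fit}V'$, so
$$az^{q-1}\operatorname{Fit}N\subset z^{q-2}\mathfrak a^2\mathfrak i^q\subset(\mathfrak a\mathfrak i^{q-1})^2.\qquad∎$$

## 8. Sharpness

**Example 9.** Let $k$ be the perfect closure of $\mathbb F_p(s)$. Put $K_j=k(\pi^{1/p^j})$ and $K=\bigcup K_j$. Give $K$ the rank-two valuation with $v(\pi)=(1,0)$ and $v(s)=(0,1)$ in the lexicographically ordered group $\mathbb Z[1/p]^2$. For $h\in\mathbb Z[1/p]$, put $c=s^h$ and
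$$\phi=T^p-cT-\pi^{-1}.$$
Let $y$ be transcendental over $K$, with Gauss valuation $v(y)=(1,0)$. Let $\phi(x)=y$, and extend $v$ to $K(x)$. Then $v(x)=(-1/p,0)$.

Define $\alpha_j\in K_j$ by $\alpha_0=0$ and $\alpha_{j+1}^p=c\alpha_j+\pi^{-1}$, and put $\psi_j=T-\alpha_j$. Since
$$(x-\alpha_{j+1})^p=c(x-\alpha_j)+y,$$
the first coordinate of $w(\psi_j)$ is $-p^{-j-1}$. First coordinates of values of $K_j$ lie in $p^{-j}\mathbb Z$. So if $g\in K_j[T]$ has degree $<p$, the nonzero terms of its $\psi_j$-expansion have distinct values.

It follows that all polynomials of degree $<p$ are $0$-stable, and that the $\psi_j$ are cofinal in $\Phi_0$. From $\phi=\psi_j^p-c\psi_j+\phi(\alpha_j)$ we get $w_{\psi_j}(\phi)=p\,w(\psi_j)<w(\phi)$. Hence
$$\phi\in\Phi_1,\qquad m_1=d_0=p,\qquad v(b_0)=0.$$

Now replace $w$ by $w_\phi$. This changes none of these facts, makes $\phi$ a largest key polynomial, and gives $\Gamma=\Gamma_K$. The set $w(\Phi_0)$ consists of all values with negative first coordinate. So $J_0=I_1=\mathfrak p$, the idempotent prime of elements whose value has positive first coordinate.

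None of the numerical data $w(T)$, $w(\Phi_0)$, $m_1$, $d_0$, $v(b_0)$ and $w(\phi)$ depends on $h$. By Theorem B, the module $\Omega^{\log}/O\operatorname{dlog}x$ is measured by $a\mathfrak p$, where $a=\phi(x)/x$ has value $(1+1/p,0)$.

On the other hand, $\rho[b\,d\phi]=-cb$ for $b\in I_1$, and $c\mathfrak p=\mathfrak p$. So the elements $[b\,d\phi]=b\phi(x)e_\phi$ fill out $M_0$. Thus $\Omega^{\log}$ is free on $e_\phi$, and
$$\Omega^{\log}/O\operatorname{dlog}x\;\cong\;O/as^{-h}O.$$
As $h$ varies, its Fitting ideal runs through every principal ideal between $a\mathfrak p$ and $aO_{\mathfrak p}$. So no formula in these numerical data can narrow the interval that Theorem B gives here.
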